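# Closed-form reflection coefficients of bent electron waveguides at high magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the matching problem of a hard-wall electron waveguide in the limit where its width $W$ is large compared with the magnetic length $l_m$. The walls may have any piecewise smooth shape without corners, and any number of Landau levels may be occupied. The leading reflection comes from pairs of points, facing each other across the wire, at which the curvature of the walls or one of its derivatives jumps. Each pair contributes an amplitude $e^{-W^2/4l_m^2}$ times a prefactor and a phase, both obtained explicitly. The result is applied to a) a general meandering wire and b) a single circular bend. In the latter case the departure from perfect conductance is given in closed form, with an exponent half of that suggested by first-order perturbation theory.

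## I. INTRODUCTION

The two-probe conductance of a ballistic wire with $N$ spin-degenerate channels is fixed by its reflection matrix,

$$G=\frac{2e^2}{h}\Big(N-\sum_{m,n}|r_{mn}|^2\Big).\tag{1}$$

At high magnetic fields the two directions of motion are carried by opposite walls, so that $r$ is small and $G$ is nearly quantized [1]. The accuracy of this quantization is set by tunneling across the wire.

Mode matching has been the usual tool for bent wires, first at zero field [2] and then in a field [3–5]. Palacios and Tejedor [3] developed it for hard walls, using the complex wave vectors of straight and circular sections. From results for a bend one magnetic length wide, they concluded that an increasing field restores perfect conductance. They also noted that the evanescent modes spoil the numerical solution when the regions are large compared with $l_m$. That is the regime in which the approach to quantization has to be found.

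On the analytical side, propagation along a single wall is well understood [6,7]. Buchendorfer and Graf [8] obtained the high-field phase acquired along a bent wall, which cannot reflect. Bound states of curved strips at high fields are treated in Ref. [9]. Scattering between edge states by impurities was studied by Martin and Feng [10], who found that multiple scattering can dominate the Born term. Magnetic tunneling has been estimated rigorously for bound states of radial wells [11] and of circular obstacles [12]. We know of no asymptotic formula for the reflection of a bent hard-wall wire, nor of a determination of its exponent.

Here we derive such a formula, Eq. (16), for the whole reflection matrix. It needs only the shape of the walls and the $N$ real wave vectors of a straight edge. No evanescent mode has to be computed, and no expansion in the bending angle is made. Three ideas are borrowed: the boundary-integral description of magnetic edge states [13], the adiabatic trial functions of Ref. [8], and the fact, familiar from diffraction theory, that a jump in curvature radiates with a power-law amplitude [14].

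In Sec. II the matching is reduced to an integral over the two walls, which is evaluated in Sec. III. Sec. IV deals with meandering wires and Sec. V contains the conclusions. The supporting estimates are proved in two appendices.

## II. MATCHING ON THE WALLS

As in Ref. [3], lengths are given in units of $l_m=\sqrt{\hbar/eB}$, and $\epsilon=2E/\hbar\omega_c$. The Schrödinger equation is

$$(H-\epsilon)\Psi=0,\qquad H=(-i\nabla+\mathbf A)^2,\qquad \nabla\times\mathbf A=1,$$

with $\Psi=0$ on the walls.

The walls are two disjoint simple curves with continuous tangent. Each is made of finitely many pieces that are smooth up to their ends. Outside a bounded *core* the wire consists of two straight leads, the entrance and the exit. The width need not be constant, and $W$ denotes the smallest distance between the walls.

In our units, raising the field dilates this fixed shape. We study $W\to\infty$ with $\epsilon$ in a compact subset of $(2N-1,2N+1)$, $N\ge1$. Positive constants $C,c$ depend only on the shape and on this subset. The symbol $O(W^{-\infty})$ means smaller than any power of $1/W$.

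On each wall, let $s$ be the arc length, oriented with the wire on the right. Wall 1 runs from entrance to exit and wall 2 runs back. On both, $s=0$ at the cross section $\Sigma$ that separates the entrance lead from the core. Let $t$ be the distance from the wall, and let $\kappa(s)$ be the curvature, positive when the wall turns toward the wire.

A *junction* is a point where $\kappa$ is not smooth. Its order $p\ge0$ is that of the lowest derivative of $\kappa$ that jumps. The jump $[\kappa^{(p)}]$ is taken in the direction of increasing $s$ and scales as $W^{-p-1}$.

The *wall gauge* is obtained by multiplying $\Psi$ by $\exp(i\int\mathbf A\cdot d\mathbf l)$. The path starts at a fixed point of $\Sigma$ and follows $\Sigma$, then the wall, then its normal. For $t<cW$ this gives

$$H=-\eta^{-1}\partial_t\,\eta\,\partial_t+\Pi^2,\qquad \Pi=\eta^{-1}\big(-i\partial_s+t-\tfrac12\kappa t^2\big),\qquad \eta=1-\kappa t.\tag{2}$$

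The modes of a straight wall are $e^{ik_ns}\varphi_n(t)$, where $\varphi_n$ is real, decays at infinity and obeys

$$-\varphi_n''+(k_n+t)^2\varphi_n=\epsilon\varphi_n,\qquad \varphi_n(0)=0,\quad\varphi_n'(0)=1.\tag{3}$$

As $k$ runs over the real axis, the $n$th eigenvalue of this half-line problem rises from $2n+1$ to infinity with positive slope [6,8]. There are thus $N$ real wave vectors $k_0,\dots,k_{N-1}$. Integration by parts in Eq. (3) gives

$$\int_0^\infty(k_m+k_n+2t)\,\varphi_m\varphi_n\,dt=\delta_{mn},\tag{4}$$

so each mode carries unit current. On the curved wall $j$, the phase $k_ns$ is replaced by

$$\vartheta_{j,n}(s)=k_ns+\tfrac13(k_n^2-\epsilon)\int_0^s\kappa\,ds'.\tag{5}$$

The Green's function of the whole plane is [13]

$$\mathcal G(\mathbf r,\mathbf r')=g(|\mathbf r-\mathbf r'|)\exp\Big(-i\int_{\mathbf r'}^{\mathbf r}\mathbf A\cdot d\mathbf l\Big),$$

with a straight path of integration and

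$$g(\rho)=\frac{\Gamma(\frac{1-\epsilon}2)}{4\pi}\,e^{-\rho^2/4}\,U\Big(\frac{1-\epsilon}2,1,\frac{\rho^2}2\Big)\simeq\frac{\Gamma(\frac{1-\epsilon}2)}{4\pi}\Big(\frac{\rho^2}{2}\Big)^{(\epsilon-1)/2}e^{-\rho^2/4}.\tag{6}$$

Here $U$ is the confluent hypergeometric function. The last form holds for large $\rho$, and its expansion may be differentiated.

Let $\sigma_j=\partial_t\Psi$ be the slope of a bounded solution on wall $j$. If $\Psi$ is extended by zero, $(H-\epsilon)\Psi$ is a layer of density $-\sigma_j$ on the walls. Therefore

$$\Psi=-\int_1\mathcal G\sigma_1\,ds-\int_2\mathcal G\sigma_2\,ds\tag{7}$$

in the whole plane.

We shall also need $\hat g(k)=\int g(|u|)e^{-iku}du$. It equals $g_k(0,0)$, where $g_k$ is the Green's function of $-\partial_t^2+(k+t)^2-\epsilon$ on the whole line. At $k=k_n$, the function $g_k(t,0)$ is $-\varphi_n(t)$ for $t>0$ and zero for $t<0$. Differentiating the resolvent and using Eq. (4), we get

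$$\hat g(k_n)=0,\qquad \hat g'(k_n)=-2\int_0^\infty(k_n+t)\varphi_n^2\,dt=-1.\tag{8}$$

Appendix A establishes three facts for large $W$.

**(i)** Each lead has $N$ propagating modes on each wall. Their wave vectors and profiles differ from those of Eq. (3) by $O(e^{-cW^2})$. Their slope on the opposite wall is $O(e^{-W^2/3})$. We normalize them to unit current and give them the phase (5) at the boundary of the core.

**(ii)** A bounded solution whose incoming amplitudes have unit norm satisfies $|\Psi|,|\sigma_j|\le C$. At depth $D$ in a lead, $\Psi$ and $\sigma_j$ differ from their propagating parts by $O(e^{-cD})$.

**(iii)** For such a solution, in the core and in the wall gauge,

$$\sigma_j(s)=\sum_n\alpha_{j,n}\,e^{i\vartheta_{j,n}(s)}+o(1).\tag{9}$$

Either the incoming or the outgoing amplitudes of wall $j$ may be used for $\alpha_{j,n}$.

We also use the standard result that, away from subband thresholds, a bounded solution exists for any incoming amplitudes and the scattering matrix is unitary [15].

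Let $\Psi^+$ be the state incident in channel $n$ of wall 1. Its outgoing amplitudes on wall 2 are the $r_{ln}$. Let $\Psi^-$ be the state whose only *outgoing* wave is channel $m$ of wall 2, with amplitude one. Put $L=W^3$. Let $\chi$ be a function on wall 2 that equals one in the core and up to depth $L$ in both leads, and falls smoothly to zero between depths $L$ and $L+1$.

Both states vanish on wall 2, so

$$\int_2\chi\,\big(\overline{\sigma_2^-}\,\Psi^+-\overline{\Psi^-}\,\sigma_2^+\big)\,ds=0.$$

Inserting Eq. (7) gives the exact matching condition

$$\mathcal C=-I(\Psi^-,\Psi^+)+\overline{I(\Psi^+,\Psi^-)},\tag{10}$$

where

$$I(\Psi^-,\Psi^+)=\int_2ds\int_1ds'\;\chi(s)\,\overline{\sigma_2^-(s)}\;\mathcal G\;\sigma_1^+(s'),$$

$$\mathcal C=\int_2ds\int_2ds'\;[\chi(s)-\chi(s')]\;\overline{\sigma_2^-(s)}\;\mathcal G\;\sigma_2^+(s').$$

The quantity $\mathcal C$ measures the reflection, as we now show. Its integrand vanishes unless one point lies deeper than $L$ and one lies shallower than $L+1$. By Eq. (6) we may take both deeper than $L/2$, and by (ii) we may keep only propagating modes. The error is $O(e^{-cW^3})$.

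By (i), $\sigma_2^+$ is then $O(e^{-W^2/3})$ in the exit lead and $O(\|r\|+e^{-W^2/3})$ in the entrance lead. Points in different leads are at least $cW$ apart, so their contribution has a further factor $Le^{-cW^2}$. Up to $o(\|r\|)+O(e^{-W^2/3})$, only the wall-2 modes of the entrance lead remain.

In that lead $\mathcal G=g(|s-s'|)$. Take $\sigma_2^-=e^{ik's}$, $\sigma_2^+=e^{iks}$ and a sharp cutoff at $s_0$. With $u=s-s'$, the double integral is

$$-\int du\,g(|u|)\,e^{-iku}\int_{s_0}^{s_0+u}e^{i(k-k')s}ds=e^{i(k-k')s_0}\,\frac{\hat g(k)-\hat g(k')}{i(k-k')}.$$

By Eq. (8) and (i), this tends to $i$ for equal channels and to zero for different ones, uniformly in $s_0$. A smooth cutoff is an average of sharp ones. Hence

$$\mathcal C=i\,r_{mn}+o(\|r\|)+O(e^{-W^2/3}).\tag{11}$$

## III. TUNNELING ACROSS THE WIRE

We now evaluate $I$ for any two solutions normalized as in (ii). Divide the walls into cells with a smooth partition of unity, supported in unit discs and with bounded derivatives. Each junction is the center of one cell and stays at a fixed distance from the other cells.

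In the symmetric gauge, with complex coordinates $z$ for $\mathbf r$ and $w$ for $\mathbf r'$,

$$\mathcal G=F(|z-w|)\,\exp\big(-\tfrac14|z|^2-\tfrac14|w|^2+\tfrac12\bar zw\big),\qquad F(\rho)=e^{\rho^2/4}g(\rho).\tag{12}$$

Pairs of cells more than $2W$ apart contribute $g(W)\,O(W^{-\infty})$ in total, by Eq. (6). There are $O(LW)$ remaining pairs.

Suppose that one cell of a pair has no junction, say the one on wall 1. Place the origin of the gauge in that cell. Then $\sigma_1$ has bounded derivatives of all orders (Appendix A), and the only rapidly varying factor is $e^{\bar zw/2}$. Its logarithmic derivative along the wall has modulus $|z|/2\ge(W-1)/2$, so each integration by parts gains a factor $C/W$. The exponential in Eq. (12) has modulus $e^{-|z-w|^2/4}\le e^{-W^2/4}$. The pair therefore contributes $g(W)\,O(W^{-\infty})$. The same argument applies on wall 2.

Two junctions that are not at distance $W$ are at least $(1+c)W$ apart, because the shape is fixed. They are negligible too.

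We are left with the *facing pairs*: junctions $P_J$ on wall 1 and $Q_J$ on wall 2 at distance exactly $W$. The segment $P_JQ_J$ lies inside the wire and is normal to both walls.

Near a junction $P$, take Cartesian coordinates $x$ along the direction of motion and $y$ into the wire, and the symmetric gauge centered at $P$. Put $\xi=W/2$. Appendix B proves that, for smooth $b$ supported in the unit disc,

$$\int\sigma\,e^{\xi(y+ix)}\,b\,ds=d(P)\,\big[\sigma(P)\,b(P)+O(W^{-1/2}\|b\|)\big],\tag{13}$$

where $\|b\|$ bounds finitely many derivatives of $b$, and

$$d(P)=2\,i^{\,p+3}\,[\kappa^{(p)}]\,\Big(\frac2W\Big)^{p+2}.\tag{14}$$

For a facing pair, put $P_J$ at $0$ and $Q_J$ at $W$, and write $z=W-v$. Then $w$ and $v$ are the variables $y+ix$ of the two junctions. Changing to the gauge centered at $Q_J$ for the wall-2 slope supplies a factor $e^{-iW\,\mathrm{Im}\,v/2}$. The kernel (12) becomes

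$$g(W)\;e^{\xi w}\;\overline{e^{\xi v}}\;b(w,v),\qquad b=\frac{F(|W-v-w|)}{F(W)}\,e^{-|v|^2/4-|w|^2/4-w\bar v/2}.$$

Here $b(0,0)=1$, and all derivatives of $b$ are bounded uniformly in $W$. We apply Eq. (13) in $w$ and then its complex conjugate in $v$. This is allowed because the first remainder is linear in $b$, so its $v$ derivatives obey the same bound.

Returning to the wall gauges supplies the circulation of $\mathbf A$ around the part of the wire between $\Sigma$ and $P_JQ_J$. This circulation is the area $\mathcal A_J$ of that part. Thus

$$\frac{I(\Psi^-,\Psi^+)}{g(W)}=\sum_J\overline{d(Q_J)}\,d(P_J)\Big[e^{i\mathcal A_J}\,\overline{\sigma_2^-(Q_J)}\,\sigma_1^+(P_J)+O(W^{-1/2})\Big]+O(W^{-\infty}).\tag{15}$$

By Eq. (9), $\sigma_1^+=e^{i\vartheta_{1,n}}+o(1)$, $\sigma_2^-=e^{i\vartheta_{2,m}}+o(1)$ and $\sigma_2^+=o(1)$. The last relation, used in Eq. (15) with the two states interchanged, makes the second term of Eq. (10) negligible.

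Equations (10) and (11) now bound $\|r\|$ by $C|g(W)|[d_*+O(W^{-\infty})]$, where $d_*=\max_J|d(Q_J)d(P_J)|$. The term $o(\|r\|)$ can therefore be absorbed, and we reach the main result:

$$\boxed{\,r_{mn}=i\,g(W)\Big\{\sum_J\overline{d(Q_J)}\,d(P_J)\,e^{i\Phi_{mn}(J)}+o(d_*)\Big\}\,}\tag{16}$$

with

$$\Phi_{mn}(J)=\mathcal A_J+\vartheta_{1,n}(P_J)-\vartheta_{2,m}(Q_J).$$

This holds for every wire of the class described in Sec. II that has a facing pair. If there is none, the same argument gives

$$r_{mn}=g(W)\,O(W^{-\infty}).\tag{17}$$

Since $d\propto W^{-2p-3}$, every wire of the class obeys

$$N-\frac{h}{2e^2}\,G\le C\,W^{2\epsilon-14}\,e^{-W^2/2}.\tag{18}$$

## IV. MEANDERING WIRES

Consider a wire of constant width $W$ that does not touch itself. Its center line has arc length $\ell$ and curvature $\kappa_c$, positive for right turns, with $\sup|\kappa_c|<2/W$. Let $\theta(\ell)=\int_0^\ell\kappa_c\,d\ell'$ be the angle turned.

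A segment joining the walls must cross the wire, and the transverse coordinate has unit gradient. The smallest distance is therefore $W$, and it is attained only between opposite points. Each junction of the center line gives exactly one facing pair.

For walls 1 and 2, with upper and lower signs respectively,

$$s=\pm\ell+\tfrac12W\theta,\qquad \kappa=\pm\frac{\kappa_c}{1\pm\kappa_cW/2}.$$

Also $\mathcal A_J=W\ell_J$. At a junction of order $p$, with one-sided curvatures $\kappa_{c\pm}$, Eqs. (14) and (5) give

$$\overline{d(Q_J)}\,d(P_J)=\frac{4(-1)^p\,(2/W)^{2p+4}\,[\kappa_c^{(p)}]^2}{\big[(1-\kappa_{c+}^2W^2/4)(1-\kappa_{c-}^2W^2/4)\big]^{1+p/2}},\tag{19}$$

$$\Phi_{mn}(J)=(W+k_m+k_n)\,\ell_J+(k_n-k_m)\Big(\frac W2+\frac{k_m+k_n}3\Big)\theta(\ell_J).\tag{20}$$

Equations (16), (19) and (20) solve the high-field problem for any sequence of straight sections and circular bends of the kind introduced in Ref. [3].

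The sum in Eq. (16) cannot cancel systematically. At fixed shape and $\epsilon$, each phase is a quadratic polynomial in $W$. Its leading term $W\ell_J$ is different for different junctions. In an average over a unit interval of $W$, the cross terms of the squared sum are therefore smaller than $d_*^2$ by a factor $O(1/W)$, while the diagonal terms are positive. Both the exponent and the power in Eq. (18) are thus attained by every meandering wire with a jump in curvature.

For a single circular bend of angle $\theta$, let the radii be $R_i$ and $R_o=R_i+W$. Both junctions have weight $64/(W^4R_iR_o)$. Equation (1) becomes

$$N-\frac{h}{2e^2}\,G=\frac{1024}{\pi^2}\,\Gamma\Big(\frac{1-\epsilon}{2}\Big)^2\,\frac{(W^2/2)^{\epsilon-1}\,e^{-W^2/2}}{W^8R_i^2R_o^2}\,\Big[\sum_{m,n=0}^{N-1}\cos^2\frac{\Theta_{mn}}2+o(1)\Big],\tag{21}$$

$$\Theta_{mn}=\theta\,\Big[\tfrac12(R_o^2-R_i^2)+k_nR_o+k_mR_i+\tfrac13(k_n^2-k_m^2)\Big].$$

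Three features deserve comment.

a) The exponent is not the one given by first-order perturbation theory. To first order in a displacement of the walls, the amplitude contains the slope of one mode on the far wall, which is $e^{-W^2/2+O(W)}$. That suggests a probability $e^{-W^2+O(W)}$. The true exponent is half as large, because a junction on one wall emits a wave $g(W)$ that the facing junction collects. Both walls take part, which explains why Eq. (19) is quadratic in the jump.

b) The radii of the bend do not enter the exponent. They appear only in the prefactor and the phases. For $N=1$ the phase is $\Theta_{00}=\frac12\theta(R_i+R_o)(W+2k_0)$. This is the flux enclosed between the guiding centers of the two edge states, so the residual reflection shows Aharonov–Bohm oscillations.

c) Each additional continuous derivative of the center line reduces the reflection probability by a factor of order $W^{-8}$. If either wall is smooth at every point of closest approach, Eq. (17) applies and the reduction exceeds any power.

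## V. CONCLUSIONS

The results are the following. a) At high fields, the matching problem of a hard-wall wire without corners reduces to a finite sum over facing junctions, Eq. (16), for any number of channels. b) In ordinary units, the departure from perfect conductance of a meandering wire with circular bends decays as $\exp(-eBW^2/2\hbar)$. Its prefactor and oscillations are explicit, and for one bend they are given by Eq. (21).

These statements are asymptotic at fixed shape, and we have not obtained a rate for the $o(1)$ terms. They do not cover corners, potential barriers or energies at a Landau level. For wires without facing junctions we have only the upper bound (17).

## APPENDIX A: EDGE CHANNELS ALONG A CURVED WALL

Let $M=\sup|\Psi|$. The curvature is $O(1/W)$, so the usual elliptic estimates [16] hold uniformly in $W$ in a locally centered symmetric gauge. In any unit disc, up to the wall, the $C^{1,1/2}$ norm of $\Psi$ is bounded by $C$ times its supremum in the doubled disc. At a fixed distance from the junctions, the same is true of all derivatives.

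**Modes of the leads.** Let a lead have width $W'\ge W$. By the symmetry $t\to W'-t$, $k\to-W'-k$, it suffices to consider $k\ge-W'/2$.

For large $k+t$, the function $e^{-5(k+t)^2/12}$ is a supersolution of the transverse equation at energies up to $\epsilon+1$. It therefore bounds the normalized eigenfunctions and their slopes up to a constant, both on $(0,W')$ and on the half-line. Cutting them off near $t=W'$ and using the min-max principle shows that the two sets of eigenvalues agree up to $O(e^{-cW^2})$.

The energy $\epsilon$ can thus be reached only near the $k_n$. There the eigenvalues are simple and isolated, so the eigenfunctions also agree up to $O(e^{-cW^2})$, and the band slope stays positive. This gives exactly one mode near each $k_n$. The supersolution bounds its slope at $t=W'$ by $O(e^{-W^2/3})$, which completes (i).

**Bounded solutions in the plane and the half-plane.** In the plane a bounded solution vanishes, since $\Psi=\mathcal G(H-\epsilon)\Psi$.

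In the half-plane $t>0$, the representation (7) evaluated on the wall gives $\hat g\,\hat\sigma=0$. A real zero of $\hat g$ makes $g_k(t,0)$ a Dirichlet eigenfunction on one of the two half-lines, so the zeros are the $\pm k_n$. No $k_n$ equals a $-k_m$. Otherwise the two eigenfunctions could be joined smoothly, and $\epsilon$ would be a Landau level.

Being bounded, $\sigma$ is a combination of the waves $e^{\pm ik_ns}$. The waves $e^{-ik_ns}$ generate independent nonzero fields in $t<0$, where $\Psi$ vanishes, so they are absent. Hence

$$\Psi=\sum_nb_n\,e^{ik_ns}\varphi_n(t).\tag{A1}$$

**Conservation of the amplitudes.** We drop the wall index and put $q=k_n+t$. Acting on $e^{i\vartheta_n}$ times a function of $t$, the term of Eq. (2) of first order in $\kappa$ is $\kappa V$, with

$$V=\partial_t+q(q^2-k_n^2)+\tfrac23(k_n^2-\epsilon)\,q.$$

Direct differentiation shows that

$$\tilde\varphi_n=\tfrac16(q^2-k_n^2)\,\varphi_n'+\tfrac13t\,\varphi_n$$

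vanishes at $t=0$ and obeys $(-\partial_t^2+q^2-\epsilon)\tilde\varphi_n=-V\varphi_n$.

Following Ref. [8], in the core we take $u_n=e^{i\vartheta_n}(\varphi_n+\kappa\tilde\varphi_n)$, cut off smoothly at $t\sim cW$. Between junctions, $(H-\epsilon)u_n=O(W^{-2})$ in $L^1(dt)$. In the leads we take for $u_n$ the exact modes. Define

$$a_n(s)=\int\big(\overline{u_n}\,\Pi\Psi+\overline{\Pi u_n}\,\Psi\big)\,dt.$$

Equation (2) gives

$$a_n'(s)=-i\int\eta\,\overline{(H-\epsilon)u_n}\,\Psi\,dt.$$

This vanishes in the leads, where $a_n$ is the amplitude of the mode. In the core, whose length is $O(W)$, it is $O(M/W^2)$. At the junctions and at the ends of the core, $\Psi$ and $\Pi\Psi$ are continuous, while $u_n$ and $\Pi u_n$ change by $O(1/W)$. Therefore $a_n$ varies by only $O(M/W)$ along the whole wall.

**Local form of a solution.** Continue $\vartheta_n$ into the leads with the exact wave vectors. We claim that, uniformly along the walls and over all bounded solutions,

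$$\sigma(s)=\sum_na_n(s)\,e^{i\vartheta_n(s)}+o(M).\tag{A2}$$

Otherwise there would be a sequence with $W\to\infty$ and $M=1$, and wall points at which the difference stays away from zero. Center the coordinates at those points. By the elliptic estimates, a subsequence converges locally in $C^1$, with $\epsilon$ converging too. The limit is a bounded half-plane solution, which has the form (A1).

By Eq. (4) and the Gaussian decay of $u_n$, we have $a_ne^{i\vartheta_n}\to b_n$. Also $\sigma\to\sum_nb_n$, since $\varphi_n'(0)=1$. This contradiction proves Eq. (A2).

Equation (7) gives $M\le C\sup|\sigma_j|$. Equation (A2) and the conservation of the amplitudes then yield

$$M\le C\max_{j,n}|\alpha^{\rm in}_{j,n}|+o(M).$$

This proves the bound in (ii), and (iii) follows.

**Decay in the leads.** Let $Z$ be $\Psi$ minus its propagating part in one lead. It is a bounded solution there, and all its amplitudes vanish. Let $M(D)$ be the supremum of $|Z|$ beyond depth $D$. We claim that $M(D+D_0)\le\frac12M(D)$ for some $D_0$ independent of $D$, of the solution and of large $W$.

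If not, take counterexamples with $W,D_0\to\infty$ and $M(D)=1$. Center them at points deeper than $D+D_0$ where $|Z|>\frac12$. A subsequence converges to a nonzero bounded solution, either in the plane or in the half-plane with all $b_n=0$. Both are impossible.

Iterating the inequality gives $M(D)\le Ce^{-cD}$. The elliptic estimates extend this to the slopes, which completes (ii).

## APPENDIX B: THE INTEGRAL AT A JUNCTION

Near $P$ the wire is $y>f(x)$, with $f(0)=f'(0)=0$. Let $f_-$ be a smooth continuation of the branch $x<0$, chosen once for the fixed shape. The function $\xi f_-$ has bounded derivatives for $|x|\le1$. For $x>0$,

$$f-f_-=\frac{[\kappa^{(p)}]}{(p+2)!}\,x^{p+2}\mu(x),\qquad\mu(0)=1,\tag{B1}$$

where $\mu$ also has bounded derivatives.

We first bound the singularity of $\sigma$. Let $\rho$ be the distance to $P$. The $C^{1,1/2}$ estimate gives $\Psi-\sigma(P)y=O(\rho^{3/2})$. This difference solves the Schrödinger equation with a smooth bounded source. Its boundary value $-\sigma(P)f$ is $O(x^2)$ and smooth on each side of $P$. Rescale discs of radius $\rho/4$ to unit size and apply the elliptic estimates. The $m$th derivatives of the difference are then $O(\rho^{3/2-m})$, so on the wall

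$$\big|\partial_x^m[\sigma-\sigma(P)]\big|\le C_m\,x^{1/2-m}\qquad(x>0,\ m\ge0).\tag{B2}$$

The weight in Eq. (13) grows into the wire. We compare it with an approximate solution that decays into the wire,

$$K=e^{\xi(ix-y)}\,a(x,y).$$

With $H^T=(i\nabla+\mathbf A)^2$,

$$(H^T-\epsilon)K=e^{\xi(ix-y)}\big[(H^T-\epsilon)a-2\xi\mathcal La\big],\qquad\mathcal L=i\partial_x-\partial_y+A_x+iA_y.$$

Put $\tau=y-f_-(x)$ and fix a large integer $\lambda$. Take $a=\sum_{l=0}^\lambda\xi^{-l}a_l$, cut off at $|y|\sim1$. The $a_l$ are polynomials in $\tau$ that satisfy

$$\mathcal La_0=O(\tau^{\lambda+1}),\qquad 2\mathcal La_{l+1}=(H^T-\epsilon)a_l+O(\tau^{\lambda+1}).$$

On $\tau=0$ we impose $a_0=e^{2\xi f_-}b$ and $a_l=0$ for $l\ge1$.

In the variables $(x,\tau)$, the coefficient of $\partial_\tau$ in $\mathcal L$ is $-(1+if_-')\ne0$. These conditions therefore determine the Taylor coefficients one after another. The coefficients have compact support in $x$, and their derivatives are bounded by finitely many derivatives of $b$.

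Inside the wire $y\ge-C/\xi$, so $e^{-\xi y}|\tau|^{\lambda+1}\le C\xi^{-\lambda-1}$. Hence $(H^T-\epsilon)K=O(\xi^{-\lambda}\|b\|)$ there. Green's formula gives

$$\int\sigma K\,ds=-\iint\Psi\,(H^T-\epsilon)K\,dx\,dy=O(\xi^{-\lambda}\|b\|).$$

We may thus subtract $K$ from the weight in Eq. (13). With $b_1=e^{\xi f_-}b$ and $b_2=e^{-\xi f_-}a$, the difference is

$$e^{i\xi x}\big[2b_1\sinh\xi\tau+e^{-\xi\tau}(b_1-b_2)\big],$$

and $b_1=b_2$ at $\tau=0$. On the wall this vanishes for $x<0$. For $x>0$ it equals $e^{i\xi x}\,\xi(f-f_-)\,\beta(x)$, where $\beta$ has bounded derivatives and $\beta(0)=2b(P)+O(\|b\|/\xi)$.

By Eq. (B1), the integral in Eq. (13) becomes

$$\frac{\xi\,[\kappa^{(p)}]}{(p+2)!}\int_0^\infty x^{p+2}\,\gamma(x)\,e^{i\xi x}\,dx+O(\xi^{-\lambda}\|b\|),\qquad \gamma=\sigma\beta\mu\sqrt{1+f'^2}.$$

The function $\gamma$ has compact support, and $\gamma-\gamma(0)$ obeys the bounds (B2) with an extra factor $\|b\|$.

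The constant $\gamma(0)$, multiplied by a smooth cutoff, contributes $(p+2)!\,(i/\xi)^{p+3}\gamma(0)$ to the last integral, up to $O(\xi^{-\infty})$. We split the remainder smoothly at $x\sim1/\xi$. The inner part is bounded directly, and the outer part is integrated by parts $p+4$ times. Both are $O(\xi^{-p-7/2}\|b\|)$.

Finally, $\gamma(0)=2\sigma(P)b(P)+O(\|b\|/\xi)$. Choosing $\lambda\ge2p+4$, we obtain Eqs. (13) and (14).

## REFERENCES

[1] M. Büttiker, Phys. Rev. B **38**, 9375 (1988).

[2] F. Sols and M. Macucci, Phys. Rev. B **41**, 11887 (1990); D. W. L. Sprung, H. Wu and J. Martorell, J. Appl. Phys. **71**, 515 (1992); K. Lin and R. L. Jaffe, Phys. Rev. B **54**, 5750 (1996).

[3] J. J. Palacios and C. Tejedor, Phys. Rev. B **48**, 5386 (1993); arXiv:cond-mat/9304045.

[4] K. Vacek, A. Okiji and H. Kasai, Phys. Rev. B **47**, 3695 (1993).

[5] O. Olendski and L. Mikhailovska, Phys. Rev. B **72**, 235314 (2005).

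[6] S. De Bièvre and J. V. Pulé, Math. Phys. Electron. J. **5**, paper 3 (1999).

[7] J. Fröhlich, G. M. Graf and J. Walcher, Ann. Henri Poincaré **1**, 405 (2000).

[8] C. Buchendorfer and G. M. Graf, Ann. Henri Poincaré **7**, 303 (2006); arXiv:math-ph/0502026. The curvature term of Eq. (5) is their scattering phase, written in closed form.

[9] E. Bon-Lavigne, L. Le Treust, N. Raymond and J. Royer, arXiv:2205.12733.

[10] T. Martin and S. Feng, Phys. Rev. Lett. **64**, 1971 (1990); Phys. Rev. B **44**, 9084 (1991).

[11] C. L. Fefferman, J. Shapiro and M. I. Weinstein, arXiv:2006.08025; L. Morin, arXiv:2309.15713.

[12] S. Fournais and L. Morin, arXiv:2411.12384.

[13] K. Hornberger and U. Smilansky, Phys. Rep. **367**, 249 (2002).

[14] V. H. Weston, IRE Trans. Antennas Propag. **10**, 775 (1962); L. Kaminetzky and J. B. Keller, SIAM J. Appl. Math. **22**, 109 (1972).

[15] S. A. Nazarov and B. A. Plamenevsky, *Elliptic Problems in Domains with Piecewise Smooth Boundaries* (de Gruyter, Berlin, 1994), Chap. 5.

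[16] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, Berlin, 1983), Chaps. 6, 8 and 9.
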